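\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main~Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ltk}{{<}\kappa}
\newcommand{\lek}{{\leq}\kappa}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\forces}{\Vdash}
\newcommand{\bv}[1]{[\![#1]\!]}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
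\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\ot}{ot}

\begin{document}
\title{The extent of indestructibility for remarkable cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng and Gitman showed that a remarkable cardinal $\kappa$ can be made indestructible by $\ltk$-closed $\lek$-distributive forcing, possibly preceded by $\Add(\kappa,\theta)$. From the same hypothesis we obtain indestructibility by all $\ltk$-strategically closed forcing that adds no subsets to $\kappa$, all weakly $\lek$-closed forcing with the Prikry property, all $\ltk$-support iterations of $\kappa$-compact $\kappa$-centered posets, and all finite iterations of these. This answers the first of their two questions. The second has a negative answer: some $\ltk$-closed $\kappa^+$-cc forcing always destroys remarkability. Moreover, indestructibility by $\ltk$-directed closed $\kappa^+$-cc forcing can be achieved by a preparation with a closure point below $\kappa$ if and only if $\kappa$ is supercompact.
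\end{abstract}
\maketitle

\section{Introduction}
Laver proved that a supercompact cardinal $\kappa$ can be made to survive all $\ltk$-directed closed forcing~\cite{Laver}, and one can ask of each weaker large cardinal how much of his theorem remains true for it. For a strong cardinal, Gitik and Shelah obtained indestructibility by weakly $\lek$-closed forcing with the Prikry property~\cite{GitikShelah}. For a strongly unfoldable cardinal, Hamkins and Johnstone obtained indestructibility by $\ltk$-closed $\kappa^+$-preserving forcing~\cite{HJ}. Remarkable cardinals lie between these two notions. Cheng and Gitman~\cite{CG} made a remarkable $\kappa$ indestructible by $\ltk$-closed $\lek$-distributive forcing, and by $\Add(\kappa,\theta)$ followed by such forcing. They asked whether the Gitik--Shelah theorem and the Hamkins--Johnstone theorem hold for remarkable cardinals. In this article we enlarge both of their classes and settle both questions.

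We need some terminology. A \emph{Prikry-type forcing} is a poset $\la\QQ,\leq\ra$ with a second order ${\leq^*}\subseteq{\leq}$, called direct extension, such that for every statement of the forcing language, every condition has a direct extension deciding it. It has the \emph{$\kappa$-Prikry property} if any $\kappa$ many statements can be decided at once in this way. A subset of a poset is \emph{centered} if each of its finite subsets has a lower bound in the poset. A poset is \emph{$\kappa$-centered} if it is a union of $\kappa$ many centered sets, and \emph{$\kappa$-compact} if every centered set of size less than $\kappa$ has a lower bound.

\begin{main}
Every remarkable cardinal $\kappa$ can be made, by forcing of size $\kappa$, indestructibly remarkable under all finite iterations whose steps are of the following two kinds:
\begin{itemize}
\item[(A)] forcing with the $\kappa$-Prikry property whose direct extension order is $\ltk$-strategically closed,
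\item[(B)] $\ltk$-support iterations, of any length, of $\kappa$-compact $\kappa$-centered posets.
\end{itemize}
\end{main}

\noindent Kind (A) includes every Prikry-type forcing that is weakly $\lek$-closed, meaning that $\leq^*$ is $\lek$-closed. So the first question of Cheng and Gitman has a positive answer. Taking ${\leq^*}={\leq}$, we see that kind (A) also includes every $\ltk$-strategically closed forcing that adds no subsets to $\kappa$. Kind (B) includes $\Add(\kappa,\theta)$, so the theorem of~\cite{CG} is a special case. It also includes iterations of $\kappa$-Hechler forcing, of Mathias forcing for $\kappa$-complete filters on $\kappa$, and of almost disjoint coding.

Forcing of kind (B) is $\ltk$-directed closed and has the $\kappa^+$-cc. Our second theorem shows that the natural weakenings of (B) are either impossible or need far more than a remarkable cardinal. A poset is \emph{$\kappa$-$n$-linked} if it is a union of $\kappa$ many sets, in each of which any $n$ conditions have a common extension. For inaccessible $\kappa$, a poset is $\kappa$-centered exactly when it is $\kappa$-$n$-linked for all $n$, because $\kappa^\omega=\kappa$.

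\begin{theorem}\label{th:limits}
Suppose that $\kappa$ is inaccessible.
\begin{enumerate}
\item Some $\ltk$-closed $\kappa$-centered poset forces that $\kappa$ is not remarkable.
\item Suppose that $\kappa$ is remarkable in every extension by a forcing $\Add(\kappa,\theta)*\dot\Sp$, where $\dot\Sp$ is forced to be $\ltk$-directed closed and $\kappa$-centered. Then for every cardinal $\mu\geq\kappa$, the principle $\square_\mu$ fails and $P_\kappa\mu$ carries a $\kappa$-complete normal fine $\kappa^+$-saturated ideal. If $V$ is an extension of $V_0$ by forcing with a closure point below $\kappa$, then $\kappa$ is supercompact in $V_0$.
\item For each finite $n\geq 2$ there is a $\kappa$-compact $\kappa$-$n$-linked poset which forces that $\kappa$ is not remarkable, unless $\kappa$ is measurable in an inner model.
\end{enumerate}
\end{theorem}

\noindent Part (1) answers the second question negatively. It is an easy variant of the Jensen--Kunen observation that slim Kurepa trees preclude ineffability. The natural repair of the question is to require directed closure, and part (2) shows that the answer is still negative, already for $\kappa^+$-cc forcing. The closest earlier result is due to Apter and Hamkins~\cite{AH}, who derived supercompactness in $V_0$ from the indestructibility of weak compactness by all $\ltk$-directed closed forcing, including forcing that collapses $\kappa^+$.

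To prove the main theorem we isolate a strengthening of remarkability, being \emph{prepared}, and show that it can be forced and that each of the two kinds preserves it. For kind (A) we do not lift embeddings to the generic extension. We work instead in a well-founded Boolean ultrapower obtained by forcing with the direct extension order. For kind (B) we use Woodin's surgery to find a family of generic embeddings that share a master condition.

Remarkable cardinals come from Schindler's work on the absoluteness of the theory of $L(\RR)$ under proper forcing~\cite{Schindler}. They are totally indescribable and remain remarkable in $L$. We use the same definition as~\cite{CG}.

\begin{definition}
Let $\overline\lambda<\kappa<\lambda$, with $\overline\lambda$ and $\lambda$ regular. A \emph{remarkable embedding} is an elementary $j:H_{\overline\lambda}^V\to H_\lambda^V$, existing in a forcing extension, which maps its critical point to $\kappa$. The cardinal $\kappa$ is \emph{remarkable} if $\Coll(\omega,\ltk)$ forces that there is such an embedding for every $V$-regular $\lambda>\kappa$.
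\end{definition}

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:prep} describes the preparation. The main theorem is proved in Section~\ref{sec:main} and Theorem~\ref{th:limits} in Section~\ref{sec:limits}. We close with an application in Section~\ref{sec:app} and questions in Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}
Forcing orders may be preorders, and we adjoin a largest element when one is missing. In the game of length $\eta$ on a poset, two players build a descending sequence $\la p_\xi\mid 0<\xi\leq\eta\ra$, with player I moving at odd stages and player II at even stages, including limits. Player II wins if she can always move. The poset is \emph{$\ltk$-strategically closed} if she has a winning strategy for every $\eta<\kappa$.

When we need a filter generic over an inner model, we choose it generic over the whole current universe. Thus all objects in an argument lie in one forcing extension of $V$. Without a superscript, $H_\theta$ and $V_\lambda$ are computed in $V$. The theory $\mathrm{ZFC}^-$ includes collection and the well-ordering principle. We use the usual lifting criterion~\cite[Proposition~9.1]{Cummings}: an elementary $j:M\to N$ extends to generic extensions $M[G]\to N[H]$ whenever $j[G]\subseteq H$.

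From~\cite{CG} we need the existence of a remarkable Laver function.

\begin{theorem}[{\cite[Section 3]{CG}}]\label{th:laver}
If $\kappa$ is remarkable, then there is a partial function $\ell$ from $\kappa$ to $V_\kappa$ with the following properties. Every $\gamma\in\dom\ell$ is inaccessible and has $\ell[\gamma]\subseteq V_\gamma$. For every regular $\lambda>\kappa$ and all $a,b\in H_\lambda$, there is a remarkable embedding $j:H_{\overline\lambda}\to H_\lambda$, with critical point $\gamma$, such that
\begin{enumerate}
\item $a,b\in\ran j$ and $j(\ell\res\gamma)=\ell$,
\item $\ell(\gamma)$ is a pair with first coordinate $j^{-1}(a)$,
\item $\dom\ell$ is disjoint from $(\gamma,\overline\lambda]$.
\end{enumerate}
\end{theorem}

\noindent In particular, any given set lies in the range of a remarkable embedding. The next two absoluteness lemmas are folklore.

\begin{lemma}\label{le:tree}
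Suppose that $N\models\mathrm{ZFC}^-$ is transitive, $A,A',Z\in N$, and there is an elementary $j:\la A,\in\ra\to\la A',\in\ra$, not necessarily in $N$, with $j\subseteq Z$. Then $N$ has a $\Coll(\omega,A)$-name that is forced to be an elementary embedding from $A$ to $A'$ contained in $Z$.
\end{lemma}
\begin{proof}
In a collapse extension $N[h]$, enumerate $A$ in order type $\omega$. Form the tree of partial elementary maps that are contained in $Z$ and defined on a finite initial segment of the enumeration. The map $j$ gives a branch. So the tree has no rank function, and therefore it has a branch in $N[h]$.
\end{proof}

\begin{lemma}\label{le:shoenfield}
Suppose that $W$ is an inner model of $\mathrm{ZFC}$, $a\in W$, and $\psi(a)$ is a true $\Sigma_1$ statement. If $\nu$ is infinite and $a$ has hereditary size at most $\nu$ in $W$, then $\Coll(\omega,\nu)$ forces over $W$ that $H_{\omega_1}\models\psi(a)$.
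\end{lemma}
\begin{proof}
Let $h$ be generic for the collapse over the universe. In the resulting extension, $H_{\omega_1}\models\psi(a)$ by L\'evy reflection. This is a $\Sigma^1_2$ statement about a real of $W[h]$ coding $a$, so it holds in $W[h]$ by Shoenfield's theorem.
\end{proof}

We shall apply Lemma~\ref{le:shoenfield} to the following $\Sigma_1$ statement.

\begin{definition}
For a transitive set $A$ and ordinals $\kappa<\lambda$, let $\Phi(A,B,\kappa,\lambda)$ say that there are a transitive set $N$ and an elementary $j:A\to N$ such that $\cp(j)=\kappa$, $j(\kappa)>\lambda$, and $B$ is the set of elements of $N$ of rank less than $\lambda$.
\end{definition}

\noindent The next proposition is a version of the extender construction in~\cite{CG}.

\begin{proposition}\label{prop:short}
Suppose that $\kappa$ is inaccessible, $\chi>\kappa$ is regular, and $\Phi(H_\chi,B,\kappa,\lambda)$ holds in a forcing extension. Then it has a witness $j:H_\chi\to N$ there which is \emph{short}: every $X\in N$ of size at most $j(\kappa)$ in $N$ is contained in $j(Y)$ for some $Y\in H_\chi$ of size at most $\kappa$.
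\end{proposition}
\begin{proof}
Given any witness $j$, consider the set of all $j(f)(\alpha)$, where $f\in H_\chi$ is a function on $\kappa$ and $\alpha<j(\kappa)$. By the Tarski--Vaught test this is an elementary substructure of the target, and it includes $\ran j$ and $j(V_\kappa)$. Collapsing it, we obtain a witness in which every element of the target has this form. If now $X=j(f)(\alpha)$ has size at most $j(\kappa)$, let $Y$ be the union of those values of $f$ that have size at most $\kappa$.
\end{proof}

Let $\Gamma_\kappa$ be the class of Prikry-type forcings whose direct extension order is $\ltk$-strategically closed. It contains every $\ltk$-closed poset, with ${\leq^*}={\leq}$. It is closed under two-step iterations, where $(q,\dot s)\leq^*(p,\dot r)$ means that $q\leq^*p$ and $q\forces\dot s\leq^*\dot r$. Indeed, to decide $\sigma$ below $(p,\dot r)$, choose a name $\dot s$ for a direct extension of $\dot r$ deciding $\sigma$, and then choose $q\leq^*p$ deciding whether $\dot s\forces\sigma$. In the closure game, player II follows her strategy on the first coordinate and a name for her strategy on the second.

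A $\kappa$-compact poset is $\ltk$-directed closed. So forcing of kind (B) is $\ltk$-directed closed, and both kinds are contained in $\Gamma_\kappa$.

\begin{proposition}\label{prop:cc}
If $\kappa$ is inaccessible and $\QQ$ is of kind \textup{(B)}, then every subset of $\QQ$ of size $\kappa^+$ has a centered subset of size $\kappa^+$. In particular, $\QQ$ has the $\kappa^+$-cc.
\end{proposition}
\begin{proof}
For each iterand, fix a name for a coloring by $\kappa$ with centered color classes. Below each given $p$, use closure to build a descending sequence $\la p_n\mid n<\omega\ra$ such that $p_{n+1}\res\xi$ decides the color of $p_n(\xi)$ for all $\xi$ in the support of $p_n$. For $\kappa^+$ many $p$, the unions of these supports form a $\Delta$-system, and the sequences have the same supports and decided colors on the root. Given finitely many such $p$, we build a lower bound for all their $p_n$ by recursion on the coordinates. At $\xi$, the part already built forces that the conditions $p_n(\xi)$ form a countable centered set.
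\end{proof}

\section{Prepared cardinals}\label{sec:prep}
Remarkability is a virtual form of strongness~\cite{GS}. The following notion asks in addition that the target of the embedding agree with a prescribed forcing extension. A similar demand appears in the Laver-generic large cardinals of~\cite{FOS}.

\begin{definition}
An inaccessible cardinal $\kappa$ is \emph{prepared} if for every $\RR\in\Gamma_\kappa$, every $V$-generic $r\subseteq\RR$, every regular $\theta>\kappa$ and every $\lambda>\kappa$, the statement
\[
\Phi\bigl(H_\theta^V,V_\lambda^{V[r]},\kappa,\lambda\bigr)
\]
holds in some forcing extension of $V[r]$.
\end{definition}

\noindent This is a first-order property of $\kappa$, expressed with the forcing relation. It suffices to verify it for arbitrarily large $\theta$, and for each of these for arbitrarily large $\lambda$, since witnesses can be restricted. By Lemma~\ref{le:shoenfield}, it also suffices to find the witnesses in any universe that has $V[r]$ as an inner model.

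\begin{proposition}\label{prop:remarkable}
Every prepared cardinal is remarkable.
\end{proposition}
\begin{proof}
Fix regular cardinals $\theta>\lambda>\kappa$ with $H_\lambda\in H_\theta$. Using trivial $\RR$, let $j:H_\theta\to N$ witness $\Phi(H_\theta,V_{\lambda+\omega},\kappa,\lambda+\omega)$. Then $H_\lambda^N=H_\lambda$. Apply Lemma~\ref{le:tree} to $j\res H_\lambda$, with a set $Z$ prescribing the values on $\kappa+1$. It follows that $N$ satisfies: for some regular $\overline\lambda<j(\kappa)$, the poset $\Coll(\omega,H_{\overline\lambda})$ adds an elementary embedding from $H_{\overline\lambda}$ to $j(H_\lambda)$ mapping its critical point to $j(\kappa)$. By elementarity, the corresponding statement about $\kappa$ and $H_\lambda$ holds in $H_\theta$, and hence in $V$. Since $\kappa$ is inaccessible, $\Coll(\omega,\ltk)$ adds a generic for the collapse in question.
\end{proof}

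For the rest of this section, suppose that $\kappa$ is remarkable and $\ell$ is as in Theorem~\ref{th:laver}. As in~\cite{GitikShelah}, we use Gitik's Easton support iteration of Prikry-type forcing~\cite{Gitik}. Its basic properties are due to him; we prove those we need because our iterands are only strategically closed.

We define $\PP_\alpha$ by recursion for $\alpha\leq\kappa$. A stage $\gamma$ is \emph{active} if $\ell(\gamma)$ is a pair whose first coordinate $\dot\QQ_\gamma$ is a $\PP_\gamma$-name forced to be in $\Gamma_\gamma$. A condition in $\PP_\alpha$ is a function $p$ on a set of active stages below $\alpha$ such that $\dom p\cap\delta$ is bounded in $\delta$ for every inaccessible $\delta\leq\alpha$, and each $p(\gamma)$ is a $\PP_\gamma$-name forced to be in $\dot\QQ_\gamma$.\footnote{We use only names of least rank among those forced to be equal to them.} We put $q\leq p$ if $\dom p\subseteq\dom q$ and
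\begin{enumerate}
\item $q\res\gamma\forces q(\gamma)\leq p(\gamma)$ for all $\gamma\in\dom p$,
\item $q\res\gamma\forces q(\gamma)\leq^* p(\gamma)$ for all but finitely many $\gamma\in\dom p$.
\end{enumerate}
Let $\PP=\PP_\kappa$. Then $\PP\subseteq V_\kappa$, and $\PP_\beta\in V_\gamma$ whenever $\beta<\gamma\in\dom\ell$.

We write $q\leq_\beta p$ if $q\leq p$ and all exceptions in (2) are below $\beta$. If $r\leq p\res\beta$ in $\PP_\beta$, let $r\cat p$ be the result of replacing $p\res\beta$ by $r$. Then $r\cat p\leq_\beta p$, and every common extension of $r$ and $p$ extends $r\cat p$. Thus $\PP_\beta$ is a complete suborder of $\PP$. For active $\gamma$, the poset $\PP_{\gamma+1}$ is equivalent to $\PP_\gamma*\dot\QQ_\gamma$.

\begin{lemma}\label{le:prikry}
Suppose that $\beta<\kappa$ is a successor ordinal and $p\in\PP$.
\begin{enumerate}
\item If $q_i\leq_\beta p$ for $i\in I$, and the $q_i\res\beta$ are pairwise incompatible, then there is $q\leq_\beta p$ with $q\res\beta=p\res\beta$ and $(q_i\res\beta)\cat q\leq q_i$ for all $i$.
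\item For every statement $\sigma$ there is $q\leq_\beta p$ with $q\res\beta=p\res\beta$ such that $r\cat q$ decides $\sigma$ for densely many $r\leq p\res\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\dom q=\dom p\cup\bigcup_i(\dom q_i\setminus\beta)$. This is a permitted domain, since all active stages from $\beta$ on exceed $|\PP_\beta|\geq|I|$. For $\gamma\geq\beta$, let $q(\gamma)$ be a name for $q_i(\gamma)$ if $q_i\res\beta$ is in the generic filter and $\gamma\in\dom q_i$. In all other cases it names $p(\gamma)$, or the trivial condition if $\gamma\notin\dom p$. Clearly $(q_i\res\beta)\cat q\leq q_i$. Hence a generic filter containing $q\res\gamma$ and $q_i\res\beta$ contains $q_i\res\gamma$. It follows that $q\res\gamma\forces q(\gamma)\leq^*p(\gamma)$ for $\gamma\in\dom p\setminus\beta$.

(2) It is enough to find some $q\leq_\beta p$ deciding $\sigma$. For then we can do this for every $r\cat p$ and apply (1) along a maximal antichain below $p\res\beta$.

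For $\gamma\in\dom p\setminus\beta$, let $\sigma^+_\gamma$ be the $\PP_{\gamma+1}$-statement that some $q\leq_{\gamma+1}p$ forcing $\sigma$ has $q\res(\gamma+1)$ in the generic filter. Define $\sigma^-_\gamma$ likewise from $\neg\sigma$. Obtain $p^*$ from $p$ by replacing each such $p(\gamma)$ with a name for a direct extension of it that decides $\sigma^+_\gamma$ and $\sigma^-_\gamma$.

Let $\varepsilon\geq\beta$ be least such that some $q\leq_\varepsilon p$ decides $\sigma$ and has $q\res\varepsilon\leq p^*\res\varepsilon$. It exists because $\kappa$ qualifies. Fix such a $q$, say with $q\forces\sigma$, and suppose that $\varepsilon>\beta$. As there are only finitely many exceptional coordinates, minimality gives $\varepsilon=\gamma+1$ for some $\gamma\in\dom p\setminus\beta$. Now $q\res(\gamma+1)$ forces $\sigma^+_\gamma$. By the choice of $p^*(\gamma)$, so does
\[
t=(q\res\gamma)\cup\{\la\gamma,p^*(\gamma)\ra\}.
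\]
Hence there are conditions $q_i\leq_{\gamma+1}t\cat p$ forcing $\sigma$ whose restrictions to $\gamma+1$ form a maximal antichain below $t$. By (1), there is $q'\leq_{\gamma+1}t\cat p$ forcing $\sigma$ with $q'\res(\gamma+1)=t$. Then $q'\leq_\gamma p$ and $q'\res\gamma\leq p^*\res\gamma$, contrary to the minimality of $\varepsilon$.
\end{proof}

\begin{lemma}\label{le:tail}
Let $G\subseteq\PP$ be $V$-generic. For every infinite $V$-cardinal $\mu<\kappa$, all subsets of $\mu$ in $V[G]$ lie in $V[G_{\mu+1}]$. Moreover, $\kappa$ is inaccessible in $V[G]$.
\end{lemma}
\begin{proof}
Let $\beta=\mu+1$, and let $p_0$ force that $\dot X\subseteq\mu$. For each active $\gamma>\mu$, fix a name for a winning strategy for II in the game of length $\mu$ on the direct extension order of $\dot\QQ_\gamma$. We build a $\leq_\beta$-descending sequence $\la p_\xi\mid\xi\leq\mu\ra$ with constant restriction to $\beta$.

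At stage $2\zeta+1$, apply Lemma~\ref{le:prikry}(2) to the statement $\zeta\in\dot X$. At an even stage $\xi>0$, let $\dom p_\xi$ be the union of the earlier domains. This is permitted, since they differ only above $\mu$. For $\gamma\geq\beta$ in this domain, regard the earlier values at $\gamma$ as a play, beginning at the first odd stage at which $\gamma$ is in the domain. Let $p_\xi(\gamma)$ name the strategy's reply, or the trivial condition if this is not a play by the strategy. By induction on $\gamma$, we have $p_\xi\res\gamma\leq_\beta p_\eta\res\gamma$ for all $\eta<\xi$. So $p_\xi\res\gamma$ forces that the play does follow the strategy, and the induction continues.

If $p_\mu\in G$, then for each $\zeta<\mu$ there is $r\in G_\beta$ such that $r\cat p_{2\zeta+1}$ decides whether $\zeta\in\dot X$, and this condition is in $G$. So $\dot X_G\in V[G_\beta]$.

It follows that $\kappa$ remains a strong limit. Since $\kappa$ is Mahlo, Fodor's lemma shows that among any $\kappa$ conditions there are two that agree on their common domain. Their union extends both. So $\PP$ has the $\kappa$-cc and $\kappa$ remains regular.
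\end{proof}

\begin{theorem}\label{th:prep}
The poset $\PP$ forces that $\kappa$ is prepared.
\end{theorem}
\begin{proof}
Otherwise there are a $\PP$-name $\dot\RR$ for a member of $\Gamma_\kappa$, a regular $\theta>\kappa$, an ordinal $\lambda>\kappa$, and a condition $u\in\PP*\dot\RR$ forcing that
\[
\Phi\bigl(H_\theta^{V[\dot G]},V_\lambda^{V[\dot G][\dot r]},\kappa,\lambda\bigr)
\]
fails in every further extension. Choose $\nu=\beth_\nu$ above the ranks of these objects, and let $\chi=(2^\nu)^+$. Since $\Phi$ is $\Sigma_1$, the model $H_\chi$ satisfies
\begin{itemize}
\item[$(*)$] in $\PP*\dot\RR*\Coll(\omega,\nu)$, the condition $u$ forces that this instance of $\Phi$ fails.
\end{itemize}
Apply Theorem~\ref{th:laver} with $a=\dot\RR$ and $b=\la u,\theta,\lambda,\nu\ra$ to obtain $j:H_{\overline\chi}\to H_\chi$ with critical point $\gamma$. We denote preimages by bars. Then $j(\PP_\gamma)=\PP$. By elementarity, $H_{\overline\chi}$ contains $V_{\overline\nu+1}$ and sees that $j^{-1}(\dot\RR)$ names a member of $\Gamma_\gamma$. So $\gamma$ is active with $\dot\QQ_\gamma=j^{-1}(\dot\RR)$, and no stage in $(\gamma,\overline\chi]$ is active.

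Choose a generic $G\subseteq\PP$ such that $G_{\gamma+1}=G_\gamma*r$ contains $\overline u$. Since $j$ fixes $\PP_\gamma\subseteq V_\gamma$ pointwise, it lifts to $H_{\overline\chi}[G_\gamma]\to H_\chi[G]$. The lift restricts to an elementary embedding
\[
H_{\overline\theta}^{V[G_\gamma]}\to H_\theta^{V[G]}
\]
that sends its critical point $\gamma$ to $\kappa>\overline\lambda$. By Lemma~\ref{le:tail}, the models $V[G]$ and $V[G_\gamma][r]$ have the same subsets of $\overline\nu$, and hence the same sets of rank less than $\overline\lambda$. Therefore
\[
\Phi\bigl(H_{\overline\theta}^{V[G_\gamma]},V_{\overline\lambda}^{V[G_\gamma][r]},\gamma,\overline\lambda\bigr)
\]
is true. If $h\subseteq\Coll(\omega,\overline\nu)$ is generic, then by Lemma~\ref{le:shoenfield} it has a witness that is hereditarily countable in $V[G_\gamma][r][h]$. This witness lies in $H_{\overline\chi}[G_\gamma][r][h]$, which contradicts the statement obtained by pulling $(*)$ back along $j$.
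\end{proof}

\section{Indestructible remarkable cardinals}\label{sec:main}
We now show that being prepared is preserved by both kinds of forcing. The iteration $\PP$ plays no further role.

\subsection{Indestructibility by Prikry-type forcing}
Forcing of kind (A) need not be $\lek$-distributive: Prikry forcing at a measurable cardinal above $\kappa$ adds an $\omega$-sequence. So we cannot expect the image of a generic filter to generate a generic filter, as it does in~\cite{CG}. We use ultrafilters in place of generic filters on both sides of the embedding.

We need the following facts from~\cite{HS}. If $U$ is an ultrafilter on a complete Boolean algebra $\BB\in V$, not necessarily with $U\in V$, then $V^\BB/U$ satisfies exactly those statements whose Boolean values are in $U$. This is \L o\'s's theorem, and its proof needs only the maximum principle. The quotient is a generic extension of a submodel $V'$, and $i(x)=[\check x]_U$ defines an elementary embedding from $V$ to $V'$. Forcing with direct extensions in order to obtain a generic over an elementary image of $V$ is an idea from the work of Merimovich; see~\cite{Hayut}.

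\begin{theorem}\label{th:A}
A prepared cardinal $\kappa$ remains prepared after forcing of kind \textup{(A)}.
\end{theorem}
\begin{proof}
Let $\QQ$ be of kind (A). It adds no subsets to $\kappa$, so it preserves $V_\kappa$ and the inaccessibility of $\kappa$. Let $\BB$ be the Boolean completion of $\la\QQ,\leq\ra$. We identify conditions with their images in $\BB$, and say that $q$ decides $b$ if $q\leq b$ or $q\leq -b$. Let $H$ be $V$-generic for $\la\QQ,\leq^*\ra$ and put
\[
U=\{b\in\BB\mid q\leq b\text{ for some }q\in H\}.
\]
By genericity and the $\kappa$-Prikry property,
\begin{itemize}
\item[$(\dagger)$] if $Y\subseteq\BB$ has size at most $\kappa$ in $V$, then a single $q\in H$ decides all members of $Y$.
\end{itemize}
So $U$ is an ultrafilter, and it is closed under meets of $\kappa$-sequences from $V$. Since $H$ can be chosen to contain any given condition, it suffices to show that $\bv{\check\kappa\text{ is prepared}}\in U$.

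Form $V^\BB/U$ in $V[H]$. It is set-like, because every member of $[\tau]_U$ is represented by a mixture of names in $\dom\tau$. It is also well-founded. Indeed, a sequence $\la\tau_n\mid n<\omega\ra$ with all $\bv{\tau_{n+1}\in\tau_n}\in U$ would lie in $V$ by the strategic closure of $\leq^*$, and then the meet of these values would be nonzero. So we identify the quotient with an inner model $W=V'[g]$ of $V[H]$, where $i:V\to V'$ is elementary and $g\subseteq i(\QQ)$ is $V'$-generic. The completeness of $U$ gives $i(x)=i[x]$ whenever $|x|\leq\kappa$. Thus $i$ is the identity on $H_{\kappa^+}$. By \L o\'s's theorem, it remains to show that $\kappa$ is prepared in $W$.

Fix $\RR\in\Gamma_\kappa^W$, a generic $r\subseteq\RR$, and $\lambda>\kappa$, and let $B=V_\lambda^{W[r]}$. In $V$, let $\Sigma$ be a winning strategy for II in the game of length $\omega$ on $\la\QQ,\leq^*\ra$. Let $\theta>\kappa$ be any regular cardinal such that $A=H_\theta$ contains $\QQ$, $\BB$ and $\Sigma$. Since $\BB$ forces that $A[\dot g]$ is the $H_\theta$ of the extension, we have
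\[
A^\BB/U=H_{i(\theta)}^W.
\]
We shall find a witness to $\Phi(H_{i(\theta)}^W,B,\kappa,\lambda)$. This is enough by Lemma~\ref{le:shoenfield}, as the $W$-regular cardinals $i(\theta)$ are unbounded.

Choose a regular $\chi$ with $A\in H_\chi$. By elementarity $\kappa$ is prepared in $V'$, and $W[r]=V'[g][r]$ is an extension of $V'$ by a member of $\Gamma_\kappa^{V'}$. So $\Phi(i(H_\chi),B,\kappa,\lambda)$ holds in a further extension. Composing a witness with $i\res H_\chi$ gives a witness to $\Phi(H_\chi,B,\kappa,\lambda)$. By Proposition~\ref{prop:short}, there is then a short witness
\[
j:H_\chi\to N.
\]
Let
\[
U^*=\{b\in j(\BB)\mid j(q)\leq b\text{ for some }q\in H\}.
\]
By shortness and $(\dagger)$, the members of any subset of $j(\BB)$ of size at most $j(\kappa)$ in $N$ are decided by a single $j(q)$ with $q\in H$. So $U^*$ is an ultrafilter closed under meets of $j(\kappa)$-sequences from $N$. The model $j(A)$ inherits the maximum principle from $A$, so \L o\'s's theorem holds for $N^*=j(A)^{j(\BB)}/U^*$. Since $j[U]\subseteq U^*$, the map
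\[
k:A^\BB/U\to N^*,\qquad k([\tau]_U)=[j(\tau)]_{U^*},
\]
is elementary.

We claim that $N^*$ is well-founded. Suppose that $\tau_n\in j(A)$ are names with $\bv{\tau_{n+1}\in\tau_n}\in U^*$ for all $n<\omega$. We build a play $q_1,q_2,\ldots$ according to $\Sigma$, inside $H$, such that $j(q_{2n+2})\forces\tau_{n+1}\in\tau_n$. Given the first $2n$ moves, choose $q\in H$ directly extending them with $j(q)\forces\tau_{n+1}\in\tau_n$. The replies of $\Sigma$ to moves that directly extend $q$ form a set in $V$ which is $\leq^*$-dense below $q$. So one of them, $q_{2n+2}$, is in $H$. Let $q_{2n+1}$ be a move producing it.

Now let $T\in N$ be the tree of pairs consisting of a partial play $\la p_1,\ldots,p_{2n}\ra$ according to $j(\Sigma)$ and a sequence $\la\sigma_0,\ldots,\sigma_n\ra$ of names in $j(A)$, such that $p_{2l+2}\forces\sigma_{l+1}\in\sigma_l$ for $l<n$. The conditions $j(q_m)$ and the names $\tau_n$ give an infinite branch through $T$. By the absoluteness of well-foundedness, $T$ has an infinite branch in $N$. Since $j(\Sigma)$ is winning in $N$, the play along this branch has a lower bound. That condition forces an infinite descending $\in$-chain, which is impossible. This proves the claim.

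Identify $N^*$ with its transitive collapse, and let $i^*(x)=[\check x]_{U^*}$ for $x\in j(A)$. Then $k\circ i=i^*\circ j$ on $A$. By the completeness of $U^*$, the map $i^*$ fixes all sets of hereditary size at most $j(\kappa)$ in $N$. Hence $k$ has critical point $\kappa$, $k(\kappa)=j(\kappa)>\lambda$, and $k(V_\kappa)=j(V_\kappa)$. Since $\QQ$ preserves $V_\kappa$, we have $V_\kappa^W=i(V_\kappa)=V_\kappa$. So $N^*$ and $N$ have the same sets of rank less than $j(\kappa)$, and $k$ is the required witness.
\end{proof}

\subsection{Indestructibility by iterations of centered forcing}
The obstacle to a master condition argument is that the image $j[g]$ of the generic filter need not belong to the target model. The target does, however, have a name for an embedding resembling $j$, and we can try to bound the set of all possible images of members of $g$. For this to work, two interpretations of the name must never send different coordinates of the iteration to the same place. We arrange that by a form of Woodin's surgery (see~\cite{Cummings}), which Cheng and Gitman used for $\Add(\kappa,\theta)$.

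\begin{theorem}\label{th:B}
A prepared cardinal $\kappa$ remains prepared after forcing of kind \textup{(B)}.
\end{theorem}
\begin{proof}
Let $\QQ=\QQ_\rho$ be a $\ltk$-support iteration of $\kappa$-compact $\kappa$-centered posets $\dot\Sp_\xi$, with $\rho>0$. We regard conditions as partial functions on $\rho$ of size less than $\kappa$. For each $\xi<\rho$, fix a name for a coloring of $\dot\Sp_\xi$ by $\kappa$ with centered color classes. Let $\mathcal I$ be the iteration together with these names. As $\QQ$ is $\ltk$-closed, $\kappa$ remains inaccessible.

Let $g\subseteq\QQ$ be generic, and let $r$ be generic for some $\RR\in\Gamma_\kappa^{V[g]}$. Fix a regular $\theta>\kappa$ such that $A=H_\theta$ contains $\mathcal I$, and fix $\lambda$ with $A\in V_\lambda$. Put $B=V_\lambda^{V[g][r]}$. We need a witness to $\Phi(A[g],B,\kappa,\lambda)$.

Let $\chi=(2^{|A|})^+$. Since $V[g][r]$ is an extension of $V$ by a member of $\Gamma_\kappa$, there is a short witness $j:H_\chi\to N$ to $\Phi(H_\chi,B,\kappa,\lambda)$. We pass to an extension in which $N$ is countable. Note that $A$ and $g$ belong to $N$ and have size less than $j(\kappa)$ there.

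First, we make the inverse of $j\res\rho$ generic. In $N$, let $\CC$ be the poset of partial functions from $j(\rho)$ to $\rho$ of size less than $j(\kappa)$. In $N$, it is ${<}j(\kappa)$-closed and its antichains have size at most $j(\kappa)$. Let
\[
e=\{\la j(\xi),\xi\ra\mid\xi<\rho\}.
\]
If $X\subseteq j(\rho)$ has size at most $j(\kappa)$ in $N$, then $e\res X\in\CC$. To see this, use shortness to find $y:\kappa\to\rho$ in $V$ with $X\subseteq j(\ran y)$. Then
\[
e\res j(\ran y)=\{\la j(y)(\alpha),y(\alpha)\ra\mid\alpha<\kappa\},
\]
which is in $\CC$ because $y$ and $j(y)$ are in $N$.

Suppose that $f\in\CC$ agrees with $e$ on their common domain, and that $\mathcal A\in N$ is a maximal antichain of $\CC$. Let $X$ be the union of the domains of the members of $\mathcal A$. The condition $f\cup(e\res X)$ is compatible with some $a\in\mathcal A$, and then $f\cup a$ still agrees with $e$. Meeting the countably many maximal antichains in turn, we obtain an $N$-generic function $F:j(\rho)\to\rho$ with $F(j(\xi))=\xi$ for all $\xi<\rho$.

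Next, we apply Lemma~\ref{le:tree} to $j\res A$ and $N[F]$. It gives a $\Coll(\omega,A)$-name $\dot k\in N[F]$ for an elementary embedding $k:A\to j(A)$ such that
\[
\cp(k)=\kappa,\quad k(\kappa)=j(\kappa),\quad k(\mathcal I)=j(\mathcal I),\quad\text{and}\quad F(k(\xi))=\xi\text{ for all }\xi<\rho.
\]
Call the interpretations of $\dot k$ by $N[F]$-generic filters \emph{possible embeddings}, and let
\[
D=\{k(q)\mid q\in g\text{ and }k\text{ is a possible embedding}\}\subseteq j(\QQ).
\]
Equivalently, $p\in D$ if some condition forces $\dot k(\check q)=\check p$ for some $q\in g$. So $D$ is in $N[F]$ and has size at most $|A|<j(\kappa)$ there. By the closure of $\CC$, the set $D$ is in $N$ and has size less than $j(\kappa)$ in $N$.

We now construct a lower bound $m$ for $D$. Working in $N$, let $\dom m$ be the union of the domains of the members of $D$. For $\eta\in\dom m$, let $m(\eta)$ name a lower bound for
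\[
D_\eta=\{p(\eta)\mid p\in D\text{ and }\eta\in\dom p\}
\]
if there is one, and the trivial condition otherwise. Then $m\in j(\QQ)$. We show by induction on $\eta$ that $m\res\eta\leq p\res\eta$ for all $p\in D$. Limit steps are immediate. For the successor step, since the iterands of $j(\QQ)$ are $j(\kappa)$-compact, it suffices to show that $m\res\eta$ forces $D_\eta$ to be centered.

So take $p_1,\ldots,p_n\in D$ with $\eta$ in their domains. Write $p_l=k_l(q_l)$, where $q_l\in g$ and $k_l$ is a possible embedding. Since $|\dom q_l|<\kappa$, we have $\dom p_l=k_l[\dom q_l]$. Thus $\eta=k_l(\xi_l)$ for some $\xi_l\in\dom q_l$. Applying $F$, we see that all the $\xi_l$ are equal to $\xi=F(\eta)$. Choose $q\in g$ below all the $q_l$. Then choose $q'\in g$ below $q$ such that $q'\res\xi$ forces $q(\xi)$ to have a particular color $\beta<\kappa$. By elementarity, for each $l$,
\[
k_l(q')\res\eta\forces\text{``$k_l(q)(\eta)$ extends $p_l(\eta)$ and has color $\beta$''}.
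\]
Each $k_l(q')$ is in $D$. So, by the induction hypothesis, $m\res\eta$ forces all $n$ of these statements. The color classes are centered, so $m\res\eta$ forces that $p_1(\eta),\ldots,p_n(\eta)$ have a common extension, as required.

Finally, let $g^*\subseteq j(\QQ)$ be $N$-generic with $m\in g^*$, and let $k$ be any possible embedding. Then $k[g]\subseteq D\subseteq g^*$, so $k$ lifts to
\[
k:A[g]\to j(A)[g^*].
\]
As $j(\QQ)$ is ${<}j(\kappa)$-closed in $N$, it adds no sets of rank less than $\lambda$. So $k$ witnesses $\Phi(A[g],B,\kappa,\lambda)$, and Lemma~\ref{le:shoenfield} finishes the proof.
\end{proof}

\subsection{Main Theorem}
\begin{proof}[Proof of the Main Theorem]
By Theorem~\ref{th:prep}, the poset $\PP\subseteq V_\kappa$ makes $\kappa$ prepared. By Theorems~\ref{th:A} and~\ref{th:B}, applied one step at a time, $\kappa$ is still prepared after any finite iteration of forcing of kinds (A) and (B). It is then remarkable by Proposition~\ref{prop:remarkable}.
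\end{proof}

\section{Destructible remarkable cardinals}\label{sec:limits}
In this section we prove Theorem~\ref{th:limits}, so $\kappa$ is inaccessible throughout. Each of the three posets adds a sequence of guesses that is eventually correct about every object in some large family. Suppose that $j:H_{\overline\lambda}^W\to H_\lambda^W$ is a remarkable embedding of the extension $W$ with critical point $\gamma$. Then $j$ is the identity on $V_\gamma^W$, and every ordinal below $\kappa$ that is definable in $H_\lambda^W$ from members of $\ran j$ is below $\gamma$. So if the sequence is in $\ran j$, then its guess at $\gamma$ is correct about every member of the family in $\ran j$. That guess belongs to $W$, although $j$ need not.

\subsection{Closed forcing}
\begin{proof}[Proof of Theorem~\ref{th:limits}(1)]
A condition is a pair $(s,F)$, where $s=\la s_\alpha\mid\alpha<\delta\ra$ for some $\delta<\kappa$, each $s_\alpha\subseteq P(\alpha)$ has size at most $|\alpha|+\omega$, and $F\subseteq P(\kappa)$ has size at most $|\delta|+\omega$. We put $(s',F')<(s,F)$ if $s'$ properly extends $s$, $F\subseteq F'$, and $X\cap\alpha\in s'_\alpha$ for all $X\in F$ and $\alpha\in\dom s'\setminus\dom s$.

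Along a strictly descending sequence of limit length $\eta<\kappa$, the lengths of the first coordinates have supremum at least $\eta$. So the coordinatewise union is a condition, and the poset is $\ltk$-closed. Finitely many conditions with the same $s$ have a common extension, which may be chosen to contain any given $X\subseteq\kappa$ in its second coordinate. So the poset is $\kappa$-centered, and it adds a sequence $\la s_\alpha\mid\alpha<\kappa\ra$ such that every $X\in K=P(\kappa)^V$ has $X\cap\alpha\in s_\alpha$ for all large $\alpha$. By the chain condition, $|K|>\kappa$ in the extension $W$.

Suppose that $\kappa$ is remarkable in $W$. Take a remarkable embedding $j$, with critical point $\gamma$, whose range contains this sequence and $K=j(\overline K)$. For $X\in\overline K$ we have $X=j(X)\cap\gamma\in s_\gamma$. So $|\overline K|\leq\gamma$ in $W$, whereas $|\overline K|>\gamma$ by elementarity.
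\end{proof}

\subsection{Directed closed forcing}
The preceding poset fails to be directed closed because it bounds the size of the guesses. We drop that bound and require instead that each guess be realized in a fixed structure. The resulting poset is reminiscent of forcing a semimorass~\cite{Koszmider}. It converts generic embeddings into actual ones.

\begin{lemma}\label{le:real}
Suppose that $A$ is transitive, $\kappa\in A$, and $|A|\leq2^\kappa$. There is a $\ltk$-directed closed $\kappa$-centered poset $\Sp_A$ such that every extension $W$ by $\Sp_A$ contains a set $z$ with the following property. If $j$ is a remarkable embedding of $W$ with critical point $\gamma$, $z\in\ran j$, and $j(\overline A)=A$, then $W$ itself contains an elementary $e:\overline A\to A$ with $\cp(e)=\gamma$ and $e(\gamma)=\kappa$.
\end{lemma}
\begin{proof}
For $\vec x\in A^{<\omega}$, let $t(\vec x)\in V_\kappa$ record the type of $(\vec x,\kappa)$ in $\la A,\in\ra$, together with the pairs $\la l,x_l\ra$ for which $x_l\in\kappa$. Functions are applied to tuples coordinatewise. For $\alpha<\kappa$, an \emph{$\alpha$-pattern} is a function $m$ on $S^{<\omega}$, for some $S\subseteq{}^\alpha\kappa$ of size less than $\kappa$, such that for some $h:S\to A$ we have $m(\vec s)=t(h(\vec s))$ for all $\vec s$. Patterns belong to $V_\kappa$.

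Given patterns $m_\alpha$ and a function $b$ assigning sequences to members of $A$, say that $b$ is \emph{correct on $X$ at $\alpha$} if for all $x_1,\ldots,x_n\in X$,
\[
m_\alpha\bigl(b(x_1)\res\alpha,\ldots,b(x_n)\res\alpha\bigr)\text{ is defined and equals }t(x_1,\ldots,x_n).
\]
A condition of height $\delta<\kappa$ is a pair $(\vec m,b)$, where $\vec m=\la m_\alpha\mid\alpha\leq\delta\ra$, each $m_\alpha$ is an $\alpha$-pattern, and $b$ is an injection from some $X\in[A]^{<\kappa}$ to ${}^\delta\kappa$ that is correct on $X$ at $\delta$. A condition $(\vec m',b')$ of height $\delta'$ extends it if $\vec m\subseteq\vec m'$, $b(x)\subseteq b'(x)$ for all $x\in X$, and $b'$ is correct on $X$ at every $\alpha\in[\delta,\delta']$.

Consider a nonempty directed set of fewer than $\kappa$ conditions, and let $\delta$ be the supremum of their heights. Take the union of their sequences of patterns. For each $x$ occurring in one of them, let $b(x)$ be the union of the sequences assigned to $x$. By directedness, $b$ is an injection into ${}^\delta\kappa$. If the height $\delta$ is attained, then every finite subset of $\dom b$ occurs in one of the given conditions of height $\delta$, so $b$ is correct at $\delta$. If it is not attained, let $m_\delta$ be the pattern on $\ran b$ given by $h=b^{-1}$. In either case, directedness shows that the resulting condition is a lower bound. So $\Sp_A$ is $\ltk$-directed closed.

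Next, consider finitely many conditions with the same $\vec m$, of height $\delta$, whose second coordinates are compatible functions. Let $b:X\to{}^\delta\kappa$ extend all these functions, where $X\in[A]^{<\kappa}$ may contain any given element of $A$. Choose an injection $\iota:X\to\kappa$, put $b'(x)=b(x)\cat\la\iota(x)\ra$, and let $m_{\delta+1}$ be the pattern given by $(b')^{-1}$. This is a common extension.

To see that $\Sp_A$ is $\kappa$-centered, fix an injection $x\mapsto x^*$ from $A$ to ${}^\kappa2$. Given $(\vec m,b)$, choose $\alpha<\kappa$ such that $x\mapsto x^*\res\alpha$ is injective on $\dom b$. Color the condition by $\vec m$, $\alpha$, and $\{\la x^*\res\alpha,b(x)\ra\mid x\in\dom b\}$. There are $\kappa$ colors, and conditions of one color are as in the previous paragraph.

By density, a generic filter yields $\vec m=\la m_\alpha\mid\alpha<\kappa\ra$ and $c:A\to{}^\kappa\kappa$ such that $c$ is correct on each finite set at all sufficiently large $\alpha<\kappa$. Let $z=\la t,\vec m,c\ra$. Suppose that $j$ is as in the statement, and let $j(\overline c)=c$. For $x\in\overline A$ we have $c(j(x))\res\gamma=\overline c(x)$, and $c$ is correct at $\gamma$ on every finite subset of $j[\overline A]$. Thus
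\[
m_\gamma(\overline c(\vec x))=t(j(\vec x))\qquad\text{for all }\vec x\in\overline A{}^{<\omega}.
\]
Let $h$ witness that $m_\gamma$ is a pattern, and let $e=h\circ\overline c$. Then $e\in W$, and $t(e(\vec x))=t(j(\vec x))$ for all $\vec x$. By the definition of $t$, it follows that $e$ is elementary and agrees with $j$ on $\gamma+1$.
\end{proof}

Recall that a forcing has a \emph{closure point} at $\delta$ if it factors as a nontrivial forcing of size at most $\delta$ followed by a ${\leq}\delta$-strategically closed forcing. Suppose that $W$ is such an extension of $V_0$, let $\tau=(\delta^+)^{V_0}$, and call a set \emph{small} if it has size less than $\tau$. By~\cite[Lemma~13]{Hamkins}, the extension has the \emph{cover property}: every small subset of $V_0$ in $W$ is contained in a small set of $V_0$. In particular, $\tau$ remains regular. It also has the \emph{approximation property}: a set $X\subseteq V_0$ of $W$ belongs to $V_0$ whenever $X\cap a\in V_0$ for all small $a\in V_0$.

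\begin{proof}[Proof of Theorem~\ref{th:limits}(2)]
Given a transitive $A\in V$ with $\kappa\in A$, let $W$ be an extension by $\Add(\kappa,|A|)*\dot\Sp_A$. This forcing is $\ltk$-closed and has the $\kappa^+$-cc. By hypothesis $\kappa$ is remarkable in $W$, so we obtain $j$, $\gamma$, $\overline A$ and $e$ as in Lemma~\ref{le:real}. We may put any further given sets into $\ran j$, and we denote preimages under $j$ by bars.

First, fix $\mu\geq\kappa$ and take $A=H_\theta^V$ for a regular $\theta$ much larger than $\mu$. The set $e[\overline\mu]$ has size less than $\kappa$, so it is in $V$. Therefore
\[
U=\{X\in P(P_\gamma\overline\mu)^{\overline A}\mid e[\overline\mu]\in e(X)\}
\]
is a fine ultrafilter that is normal and $\gamma$-complete for sequences in $\overline A$. Since $U\in W$ is a subset of $\overline A$, it lies in the domain of $j$. So $j(U)\in W$ is a fine ultrafilter on $P(P_\kappa\mu)^V$ that is normal and $\kappa$-complete for sequences in $V$. If a condition $p$ forces this about a name $\dot U$, then $\{X\mid p\forces\check X\notin\dot U\}$ is a $\kappa$-complete normal fine ideal in $V$. It is $\kappa^+$-saturated by the chain condition.

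With the same $A$, suppose that $C\in V$ is a $\square_\mu$-sequence. Let $\nu=j^{-1}(\mu^+)$, which is the successor of $\overline\mu$ in $W$. Then $e(\overline C)$ is a square sequence of length $e(\nu)$, and $\eta=\sup e[\nu]<e(\nu)$ because $e(\nu)>\kappa$ is regular in $W$. Since $A$ is closed under $\omega$-sequences in $W$, so is $\overline A$. Hence $e$ is continuous at ordinals of cofinality $\omega$. It follows that
\[
E=\{\alpha<\nu\mid e(\alpha)\text{ is a limit point of }e(\overline C)_\eta\}
\]
is unbounded in $\nu$. For $\alpha<\beta$ in $E$, coherence and elementarity show that $\alpha$ is a limit point of $\overline C_\beta$. So $\ot(\overline C_\alpha)<\ot(\overline C_\beta)\leq\overline\mu$. This is impossible, as $|E|=\nu>\overline\mu$ in $W$. Thus $\square_\mu$ fails.

Now suppose that $V$ is an extension of $V_0$ with a closure point $\delta<\kappa$. Take $A=H_\theta^{V_0}$, where $\theta>\kappa$ is regular in $V$, and put $\delta$ into $\ran j$. Then $W$ is also an extension of $V_0$ with a closure point at $\delta$, and $\gamma$ is an inaccessible cardinal of $W$ above $\tau$. We show that $\overline A=H_{\overline\theta}^{V_0}$ and that $e\in V_0$, following the arguments of~\cite{Hamkins}.

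Let $A'=H_{\overline\theta}^{V_0}$. Both $A'$ and, by elementarity, $\overline A$ have the cover and approximation properties in $W$ for bounded subsets of $\overline\theta$. They have the same bounded subsets of $\gamma$, since $j$ fixes these. Given a small $a\subseteq\overline\theta$, use the cover properties to build an increasing $\tau$-sequence of small subsets of $\overline\theta$ containing $a$, with cofinally many terms in each model. Let $b$ be its union, which is bounded in $\overline\theta$. The intersection of $b$ with any small set equals the intersection of that set with all late terms. So $b\in\overline A\cap A'$ by approximation. Since $\ot(b)<\gamma$, the two models have the same subsets of $b$, and so $a\in\overline A$ if and only if $a\in A'$. By approximation again, they have the same sets of ordinals. Hence $\overline A=A'$.

If $a\in V_0$ is a small subset of $\overline A$, choose an enumeration $f\in\overline A$ of $a$ of length less than $\tau$. Then $e(f(\xi))=e(f)(\xi)$ for all $\xi\in\dom f$, and $e(f)\in V_0$. So $e\res a\in V_0$. By approximation, $e\in V_0$.

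We finish with Magidor's argument~\cite{Magidor}, in $V_0$. Whenever $\zeta\geq\gamma$ and $P(P_\gamma\zeta)\in\overline A$, the embedding $e$ induces a normal fine measure on $P_\gamma\zeta$, and this measure belongs to $\overline A$. By the elementarity of $e$, the cardinal $\kappa$ is $\mu$-supercompact whenever $P(P_\kappa\mu)\in A$. Since $\theta$ was arbitrarily large, $\kappa$ is supercompact in $V_0$.
\end{proof}

\begin{corollary}\label{cor:supercompact}
The following are equivalent.
\begin{enumerate}
\item The cardinal $\kappa$ is supercompact.
\item Some forcing with a closure point below $\kappa$ makes $\kappa$ indestructibly remarkable under all $\ltk$-directed closed $\kappa^+$-preserving forcing.
\item Some forcing with a closure point below $\kappa$ makes $\kappa$ indestructibly remarkable under all $\ltk$-directed closed $\kappa^+$-cc forcing.
\end{enumerate}
\end{corollary}
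\begin{proof}
For (1)$\Rightarrow$(2), add a Cohen real and then force with Laver's preparation~\cite{Laver}; supercompact cardinals are remarkable by~\cite{Magidor}. The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(1) follows from Theorem~\ref{th:limits}(2).
\end{proof}

\noindent With no assumption on the preparation, the indestructibility in (3) still implies $\mathrm{AD}^{L(\RR)}$, by Steel's theorem that this follows from the failure of $\square_\mu$ at a singular strong limit cardinal~\cite{Steel}. In particular, it cannot be forced over $L$.

\subsection{Linked forcing}
\begin{proof}[Proof of Theorem~\ref{th:limits}(3)]
Let $T={}^{<\kappa}(n+1)$. A condition is a pair $(f,b)$ of partial functions of size less than $\kappa$, from $T$ to $n+1$ and from ${}^\kappa(n+1)$ to $\kappa$ respectively, such that $f$ extends to a total $F:T\to n+1$ satisfying
\begin{itemize}
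\item[$(\ddagger)$] $F(x\res\alpha)\neq x(\alpha)$ whenever $x\in\dom b$ and $b(x)\leq\alpha<\kappa$.
\end{itemize}
Conditions are ordered by reverse inclusion in each coordinate. At each node of $T$, a condition permits a nonempty set of values from the finite set $n+1$. For a centered family these sets have the finite intersection property, so its coordinatewise union is a condition if the family has size less than $\kappa$. Thus the poset is $\kappa$-compact.

Given $(f,b)$, choose $\delta<\kappa$ above the values of $b$ and the lengths of the nodes in $\dom f$, such that $x\mapsto x\res\delta$ is injective on $\dom b$. Color the condition by $f$, $\delta$, and $\{\la x\res\delta,b(x)\ra\mid x\in\dom b\}$. Conditions of one color have compatible second coordinates and impose the same constraints at nodes of length less than $\delta$. At any other node, each of them forbids at most one value. So any $n$ of them have a common extension, and the poset is $\kappa$-$n$-linked.

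Any node can be added to $\dom f$, and any $x$ can be added to $\dom b$ with a large enough value. So the extension $W$ has total functions $F$ on $T$ and $b$ on $({}^\kappa(n+1))^V$ satisfying $(\ddagger)$. Suppose that $\kappa$ is remarkable in $W$. Take a remarkable embedding $j$, with critical point $\gamma$, whose range contains $F$, $b$, and $P(\kappa)^V=j(\mathcal A)$.

Call an ultrafilter on the algebra $\mathcal A\subseteq P(\gamma)$ \emph{avoiding} if it omits the set $x^{-1}\{F(x)\}$ for every $x:\gamma\to n+1$ whose fibers are in $\mathcal A$. For such an $x$ we have $j(x)\in V$ and $b(j(x))<\gamma$, so $j(x)(\gamma)\neq F(x)$. Hence
\[
U=\{X\in\mathcal A\mid\gamma\in j(X)\}
\]
is avoiding. On the other hand, no extension of $W$ has distinct avoiding ultrafilters $U_0,\ldots,U_n$. For there would be an $x$ with $x^{-1}\{l\}\in U_l$ for all $l\leq n$, and then $U_{F(x)}$ would not be avoiding. It follows that $U\in W$, since otherwise $n+1$ mutually generic interpretations of a name for $U$ would give distinct avoiding ultrafilters.

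The algebra $P(\kappa)^V$ is closed under intersections of fewer than $\kappa$ sets in $W$, so $\mathcal A$ is closed under intersections of fewer than $\gamma$ sets. The ultrafilter $U$ is nonprincipal and $\gamma$-complete in $W$, and it lies in the domain of $j$. So $j(U)\in W$ is a nonprincipal $\kappa$-complete ultrafilter on $P(\kappa)^V$. As before, the $\kappa^+$-cc yields a nonprincipal $\kappa$-complete $\kappa^+$-saturated ideal on $\kappa$ in $V$. By a theorem of Kunen~\cite{Kunen}, the existence of such an ideal implies that $\kappa$ is measurable in an inner model.
\end{proof}

\section{An application of indestructibility}\label{sec:app}
The bounding number $\mathfrak b_\kappa$ is the least size of a family in ${}^\kappa\kappa$ that is unbounded under eventual domination. Raising $2^\kappa$ with Cohen subsets makes $\mathfrak b_\kappa=\kappa^+$. The main theorem lets us make it large, and singularize a larger cardinal as well.

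\begin{theorem}
Suppose that $\kappa$ is remarkable and $\theta>\kappa$ is regular with $\theta^\kappa=\theta$. There is a forcing extension, preserving all cardinals from $\kappa$ on, in which $\kappa$ is remarkable and $\mathfrak b_\kappa=2^\kappa=\theta$. If $\mu>\theta$ is measurable and $2^\mu>\mu^+$, then we can also arrange that the singular cardinal hypothesis fails at $\mu$.
\end{theorem}
\begin{proof}
The preparation has size $\kappa$ and so preserves the hypotheses. Recall that $\kappa$-Hechler forcing (see~\cite{CS}) consists of pairs $(s,f)\in{}^{<\kappa}\kappa\times{}^\kappa\kappa$, where $(s',f')\leq(s,f)$ if $s\subseteq s'$, $f\leq f'$ pointwise, and $f(\alpha)\leq s'(\alpha)$ for $\alpha\in\dom s'\setminus\dom s$. Conditions with the same $s$ form a centered set. A centered set of size less than $\kappa$ is bounded by the union of its first coordinates together with the supremum of its second coordinates. So the $\ltk$-support iteration of this forcing of length $\theta$ is of kind (B).

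By closure and Proposition~\ref{prop:cc}, the iteration preserves cofinalities, and counting names gives $2^\kappa=\theta$. Any family of fewer than $\theta$ functions from $\kappa$ to $\kappa$ is contained in an intermediate model and is dominated at the next step. Hence $\mathfrak b_\kappa=\theta$.

The forcing so far is small relative to $\mu$, so $\mu$ is still measurable with $2^\mu>\mu^+$. Prikry forcing at $\mu$ is of kind (A), preserves cardinals, and adds no bounded subsets to $\mu$. By the main theorem, $\kappa$ is remarkable both before and after this last step.
\end{proof}

\section{Questions}\label{sec:questions}
Corollary~\ref{cor:supercompact} is exact only for preparations with a closure point. In general we have the consequences listed in Theorem~\ref{th:limits}(2), but not an equiconsistency.

\begin{question}
If the remarkability of $\kappa$ is indestructible by $\ltk$-directed closed $\kappa^+$-cc forcing, must the consistency strength be that of a supercompact cardinal?
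\end{question}

Among $\kappa$-compact posets, Theorem~\ref{th:limits}(3) rules out every chain condition that follows from $\kappa$-$n$-linkedness for some $n$. It leaves open the property in Proposition~\ref{prop:cc}.

\begin{question}
Can every remarkable $\kappa$ be made indestructible by all $\kappa$-compact posets in which every set of size $\kappa^+$ has a centered subset of size $\kappa^+$?
\end{question}

\begin{thebibliography}{FOS21}

\bibitem[AH01]{AH} A.~W. Apter and J.~D. Hamkins, Indestructible weakly compact cardinals and the necessity of supercompactness for certain proof schemata, \emph{Math. Log. Q.} 47 (2001), 563--571.

\bibitem[CG15]{CG} Y.~Cheng and V.~Gitman, Indestructibility properties of remarkable cardinals, \emph{Arch. Math. Logic} 54 (2015), 961--984; arXiv:1411.2551.

\bibitem[CS95]{CS} J.~Cummings and S.~Shelah, Cardinal invariants above the continuum, \emph{Ann. Pure Appl. Logic} 75 (1995), 251--268.

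\bibitem[Cum10]{Cummings} J.~Cummings, Iterated forcing and elementary embeddings, in \emph{Handbook of Set Theory}, Springer, 2010, 775--883.

\bibitem[FOS21]{FOS} S.~Fuchino, A.~Ottenbreit Maschio Rodrigues, and H.~Sakai, Strong downward L\"owenheim--Skolem theorems for stationary logics, II: reflection down to the continuum, \emph{Arch. Math. Logic} 60 (2021), 495--523.

\bibitem[Git86]{Gitik} M.~Gitik, Changing cofinalities and the nonstationary ideal, \emph{Israel J. Math.} 56 (1986), 280--314.

\bibitem[GS89]{GitikShelah} M.~Gitik and S.~Shelah, On certain indestructibility of strong cardinals and a question of Hajnal and Shelah, \emph{Arch. Math. Logic} 28 (1989), 35--42.

\bibitem[GS18]{GS} V.~Gitman and R.~Schindler, Virtual large cardinals, \emph{Ann. Pure Appl. Logic} 169 (2018), 1317--1334.

\bibitem[Ham03]{Hamkins} J.~D. Hamkins, Extensions with the approximation and cover properties have no new large cardinals, \emph{Fund. Math.} 180 (2003), 257--277.

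\bibitem[Hay23]{Hayut} Y.~Hayut, Prikry type forcings and the Bukovsk\'y--Dehornoy phenomena, arXiv:2308.05553.

\bibitem[HJ10]{HJ} J.~D. Hamkins and T.~A. Johnstone, Indestructible strong unfoldability, \emph{Notre Dame J. Form. Log.} 51 (2010), 291--321.

\bibitem[HS12]{HS} J.~D. Hamkins and D.~E. Seabold, Well-founded Boolean ultrapowers as large cardinal embeddings, arXiv:1206.6075.

\bibitem[Kos95]{Koszmider} P.~Koszmider, Semimorasses and nonreflection at singular cardinals, \emph{Ann. Pure Appl. Logic} 72 (1995), 1--23.

\bibitem[Kun70]{Kunen} K.~Kunen, Some applications of iterated ultrapowers in set theory, \emph{Ann. Math. Logic} 1 (1970), 179--227.

\bibitem[Lav78]{Laver} R.~Laver, Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing, \emph{Israel J. Math.} 29 (1978), 385--388.

\bibitem[Mag71]{Magidor} M.~Magidor, On the role of supercompact and extendible cardinals in logic, \emph{Israel J. Math.} 10 (1971), 147--157.

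\bibitem[Sch00]{Schindler} R.~Schindler, Proper forcing and remarkable cardinals, \emph{Bull. Symbolic Logic} 6 (2000), 176--184.

\bibitem[Ste05]{Steel} J.~R. Steel, PFA implies $\mathrm{AD}^{L(\RR)}$, \emph{J. Symbolic Logic} 70 (2005), 1255--1296.

\end{thebibliography}
\end{document}
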